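\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Inf}{\operatorname{Inf}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\HH}{\mathcal{H}}

\title{The Approximation Threshold of $\ell$-Component Order Connectivity\\ Is the Maximum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
$\ell$-\textsc{Component Order Connectivity} asks for a smallest vertex set whose deletion leaves only components with at most $\ell$ vertices. We determine how well it can be approximated on graphs of maximum degree $\Delta\ge3$ when $\ell$ is a large constant. A linear program gives ratio $\Delta$. Assuming the Unique Games Conjecture, ratio $\Delta-\eps$ is NP-hard, even if the algorithm may leave components of any larger constant size. For the edge version the threshold is exactly $2$, so the algorithm of Gupta, Lee, Li, Manurangsi and W{\l}odarczyk is optimal; that problem was only known to be APX-hard. The same thresholds, $\Delta$ for vertices and $2$ for edges, hold for deletion to large constant treewidth, pathwidth, treedepth or path length in graphs of bounded degree. The main tool is a sharp isoperimetric inequality for partitions of a product space into many small parts.
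\end{abstract}

\section{Introduction}

One linear program gives \textsc{Vertex Cover} both its kernel with $2k$ vertices and its factor-$2$ approximation~\cite{NT}. The factor $2$ is optimal under the Unique Games Conjecture (UGC)~\cite{KR}. A vertex cover breaks a graph into single vertices. Allowing pieces with up to $\ell$ vertices gives the following problem.

\smallskip\noindent
\fbox{\parbox{0.97\textwidth}{
$\ell$-\textsc{Component Order Connectivity} ($\ell$-\textsf{COC})\\
\textbf{Input:} A graph $G$.\\
\textbf{Task:} Find a smallest $S\subseteq V(G)$ such that no component of $G-S$ has more than $\ell$ vertices.}}
\smallskip

Kumar and Lokshtanov~\cite{KL} carried the first use of the linear program over to $\ell$-\textsf{COC} and obtained a kernel with $2\ell k$ vertices, where $k$ is the solution size. The second use is far less understood. The published lower bound for constant $\ell$ is the factor $2$ inherited from \textsc{Vertex Cover}. For $\ell$-\textsc{Edge Separator}, where edges are deleted instead, only APX-hardness is known~\cite{GLLMW}.

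We find the exact threshold in terms of the maximum degree. For every $\Delta\ge 3$ and every constant $\ell$, the problem has a $\Delta$-approximation on graphs of maximum degree $\Delta$ (Theorem~\ref{thm:alg}). Our main result is that, under the UGC, ratio $\Delta-\eps$ is NP-hard once $\ell$ is large enough (Theorem~\ref{thm:hard}). Likewise, ratio $2-\eps$ is NP-hard for $\ell$-\textsc{Edge Separator}, already on subcubic graphs, which matches the $2$-approximation of~\cite{GLLMW}.

These lower bounds extend to deletion to every proper minor-closed class that contains all graphs with components of size at most a certain constant. If the class has bounded treewidth and is closed under disjoint union, we match them with ratios $\Delta+\eps$ for vertices and $2+\eps$ for edges, on graphs of bounded degree. The latter improves the ratio $3+\eps$ of~\cite{GLLMW} for these classes.

Two limitations should be stated. The lower bounds assume the UGC. A proof of the conjecture has been announced by OpenAI (see~\cite{SD} for a discussion of its status), but we keep it as a hypothesis. Also, our value of $\ell$ depends on the alphabet size in the conjecture, so we do not determine how the best ratio grows with $\ell$ on general graphs.

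\medskip\noindent\textbf{Related Work.}
Kernels for $\ell$-\textsf{COC} appear in~\cite{DDH,KL,Xiao,CFINZ}. Under the name $k$-\textsc{Vertex Separator}, the problem was approximated within $O(\log\ell)$ by Lee~\cite{Lee}. He also related the case where $\ell$ is part of the input to \textsc{Densest $k$-Subgraph}. Gupta et al.~\cite{GLLMW} extended the logarithmic ratio to deletion to bounded treewidth, and asked whether an absolute constant is possible (see also~\cite{SW}). Letting $\Delta$ grow in our theorem gives a negative answer under the UGC. Their paper also contains the results on edge deletion quoted above. Bonnet~\cite{Bonnet} recently proved that treewidth itself is hard to approximate within any constant; there the width grows with the input.

Our algorithm adapts the rounding of Kleinberg and Tardos~\cite{KT}, which was used for $\ell$-\textsc{Edge Separator} in~\cite{GLLMW} and for hypergraph labeling in~\cite{CE}. For labeling problems with a fixed set of labels, integrality gaps can be turned into Unique Games hardness~\cite{MNRS}. Such reductions do not apply here, because the intended solutions have parts of linear size.

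\medskip\noindent\textbf{Our Methods.}
We reduce to partitioning a hypergraph with hyperedges of size at most $r$. Three questions arise. (a) How can the intended solution have parts of constant size? (b) Why should other solutions cost $r$ times more? (c) How does a cheaper solution yield a labeling of the unique game?

For (a), a vertex of our hypergraph lies over a tuple of edges of the game and has $m$ \emph{slots}. Each slot points to one endpoint of each of these edges. A hyperedge consists of $r$ vertices that differ in one slot. Fixing the contents of any one slot confines a vertex to a bounded region. The slots have no names, however: we identify vertices that differ by a permutation of the slots. A long code translates a labeling of the game into a consistent choice of one slot. Grouping vertices by the contents of that slot cuts a $1/m$ fraction of the hyperedges.

Without a labeling, one can hash the contents of all slots and group vertices by the smallest hash value, as in min-wise hashing~\cite{Broder}. A hyperedge is then cut whenever the minimum is one of its $r$ competing values, which has probability about $r/m$. For (b) we prove that no partition into small parts does better, unless some slot is influential. This is the Partition Lemma. It is related to the optimality of correlated sampling~\cite{BGHKRS}, but it assumes no symmetry and allows arbitrary parts. The proof uses the compression technique of~\cite{BKKKL,Keller} and the argument of Kahn, Kalai and Linial~\cite{KKL}.

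For (c) we apply the usual decoding by influences~\cite{KKMO}. We apply it to the function that sends a long code table to the influence of the first slot.

\medskip\noindent\textbf{Overview of the paper.}
Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:sets} proves an inequality for small sets, from which Section~\ref{sec:partition} derives the Partition Lemma. Section~\ref{sec:hard} contains the reduction, and Section~\ref{sec:alg} the matching algorithms.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Random choices are uniform and independent unless stated otherwise. For a vertex set $C$, $N(C)$ is the set of vertices outside $C$ with a neighbor in $C$, and $N[C]=C\cup N(C)$. Hypergraphs may have repeated hyperedges. A partition of the vertices \emph{cuts} a hyperedge that meets at least two parts.

\medskip\noindent\textbf{Product spaces.}
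For a nonnegative function $F$, let $\Ent F=\E[F\ln F]-\E F\ln\E F$. On a product space, $\Ent F\le\sum_i\E[\Ent_iF]$, where $\Ent_i$ is taken over the $i$-th coordinate only~\cite[Chapter 4]{BLM}. For $H:[M]^n\to[0,1]$, let $\iota_i(H)=\E|H(x)-H(x')|$, where $x'$ is $x$ with coordinate $i$ resampled.

\begin{lemma}[after~\cite{KKL}]\label{lem:kkl}
For all $M\ge2$ and $B,v>0$ there is $\theta>0$ such that every $H:[M]^n\to[0,1]$ with $\sum_i\iota_i(H)\le B$ and $\Var H\ge v$ has $\iota_i(H)\ge\theta$ for some $i$.
\end{lemma}
\begin{proof}
Let $D_i=H-\E_iH$, so $|D_i|\le1$ and $\|D_i\|_1\le\iota_i(H)$. Put $d=\lceil 2B/v\rceil$. In the orthogonal decomposition of $H$, the weight above degree $d$ is at most $\frac1d\sum_i\|D_i\|_2^2\le v/2$. Hypercontractivity~\cite[Chapter 10]{OD} gives a constant $C=C(M)$ with $\|g^{\le d}\|_2^2\le C^d\|g\|_{4/3}^2$ for all $g$. So the weight on degrees $1,\dots,d$ is at most $C^d\sum_i\iota_i(H)^{3/2}\le C^dB\max_i\iota_i(H)^{1/2}$. This weight is at least $v/2$.
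\end{proof}

\begin{lemma}\label{lem:column}
Let $h$ be a $[0,1]$-valued function of a random binary matrix with $n$ rows and $N$ columns. Let $h_{j,b}$ be its mean conditioned on column $j$ being constantly $b$. Then $\E_{j}|h_{j,b}-\E h|\le\sqrt{2^n/N}$ for $b\in\{0,1\}$.
\end{lemma}
\begin{proof}
The functions $\E[h\mid\text{column }j]-\E h$ are orthogonal projections of $h$ onto mutually orthogonal subspaces. Hence $\sum_j2^{-n}(h_{j,b}-\E h)^2\le1$. Apply Cauchy--Schwarz.
\end{proof}

\noindent\textbf{Unique games.}
A \emph{unique game} is a bipartite multigraph with edge set $E$, an alphabet $[R]$, and a permutation $\pi_e$ of $[R]$ for each edge $e$. A labeling $\lambda$ \emph{satisfies} an edge $e$ with left endpoint $p$ and right endpoint $q$ if $\pi_e(\lambda(p))=\lambda(q)$. The \emph{value} is the largest fraction of edges satisfied by one labeling. The UGC~\cite{Khot,KR} states that for every $\eta>0$ there is $R$ such that it is NP-hard to distinguish value at least $1-\eta$ from value at most $\eta$.

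\begin{lemma}\label{lem:ug}
Assume the UGC. For all $\eta>0$ and $d_0\ge3$ there are $R$ and $d$ such that the following holds for every $g$. It is NP-hard to distinguish value at least $1-\eta$ from value at most $\eta$ for games with alphabet $[R]$ and maximum degree at most $d$, whose edges are partitioned into \emph{bundles}. Each bundle is a $d_0$-regular bipartite graph of girth greater than $g$, and all its edges carry the same permutation.
\end{lemma}
\begin{proof}
Start from the conjecture with parameter $\eta/3$. We first reduce degrees as in~\cite{MR}. Consider a right vertex $q$ with incident edges $e_1,\dots,e_D$. Take a $d_1$-regular bipartite expander on $[D]\times[D]$ with normalized second singular value at most $\eta/3$, where $d_1$ depends only on $\eta$. Replace $q$ by copies $q_1,\dots,q_D$. For each expander edge $(s,t)$, join the left endpoint of $e_s$ to $q_t$ with permutation $\pi_{e_s}$.

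The value does not decrease. Conversely, given a labeling, let $\alpha_c$ be the fraction of the edges $e_s$ that would be satisfied by label $c$ at $q$. Let $\beta_c$ be the fraction of copies labeled $c$. By the expander mixing lemma, the satisfied fraction of the new edges is at most
$\sum_c(\alpha_c\beta_c+\frac\eta3\sqrt{\alpha_c\beta_c})\le\max_c\alpha_c+\eta/3$.
So doing this at all right vertices raises the value by at most $\eta/3$. Repeating it on the left side gives maximum degree $d_1^2$.

Now fix a $d_0$-regular bipartite graph $X$ with sides $X_0,X_1$ and girth greater than $g$~\cite{ES}. Replace each edge $pq$ by a copy of $X$ between $\{p\}\times X_0$ and $\{q\}\times X_1$, with the same permutation. The edges over any one edge of $X$ form a copy of the previous game, so the value is unchanged. Take $d=d_0d_1^2$.
\end{proof}

\section{Small Sets in Product Spaces}\label{sec:sets}

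Let $\Omega$ be a finite set. An \emph{$i$-line} of $\Omega^m$ is obtained by fixing all coordinates except the $i$-th. For $A\subseteq\Omega^m$, let $p_i$ be the density of $A$ on a random $i$-line, and let $\Inf_i(A)=\E[p_i(1-p_i)]$.

\begin{lemma}[see~\cite{BKKKL,Keller}]\label{lem:compress}
Order $\Omega$ linearly. For every $A\subseteq\Omega^m$ there is an upward closed set of the same size for which $\E\,\phi(p_i)$ is no larger, for every $i$ and every concave function $\phi$.
\end{lemma}
\begin{proof}
To \emph{compress} in direction $j$, replace the points of $A$ on each $j$-line by the same number of topmost points. This leaves $p_j$ unchanged. For $i\ne j$, consider a plane in directions $i$ and $j$. After compression, its $s$ topmost $i$-lines contain $\sum_L\min(s,|A\cap L|)$ points, where $L$ ranges over its $j$-lines. No $s$ of its $i$-lines contained more before. So the new densities on the $i$-lines majorize the old ones, and $\E\,\phi(p_i)$ does not increase. Compression also preserves being upward closed in any other direction. Compress in all directions in turn.
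\end{proof}

The next lemma says that a small set without influential coordinates must have, in total, about its own mass on lines where it is very sparse.

\begin{lemma}\label{lem:sets}
Let $\beta\in(0,1/4)$, $\kappa=e^{-2/\beta^2}$ and $\alpha=\beta\kappa/2$. For an integer $M\ge2$ put
\[
\phi(p)=\min\Big\{p,\frac{1-p}M\Big\}+\beta p(1-p).
\]
There is $\tau=\tau(\beta,M)>0$ such that every $A\subseteq\Omega^m$ of density $\mu\in[\alpha/2,2\alpha]$ with $\max_i\Inf_i(A)\le\tau$ satisfies $\sum_i\E\,\phi(p_i)\ge(1-3\beta)\mu$.
\end{lemma}
\begin{proof}
Both $\phi$ and $p(1-p)$ are concave, so by Lemma~\ref{lem:compress} we may assume that $A$ is upward closed. We may also assume $\sum_i\E\,\phi(p_i)\le\mu$, and hence $\sum_i\Inf_i(A)\le\mu/\beta$.

Identify the elements of $\Omega$ with consecutive equal subintervals of $[0,1)$. A line of density $p$ then meets $A$ in $[1-p,1)$. Divide $[0,1)$ into $M$ equal \emph{cells}. Generate coordinate $i$ from three independent variables: a cell $c_i$ and two numbers $s_i,t_i\in[0,1)$. The relative position inside the cell is $t_i$ if $c_i$ is the top cell, and $s_i$ otherwise. Let $F(c,s,t)$ be the indicator of $A$, and put
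\[
G(c,t)=\E_sF,\qquad H(c)=\E_tG .
\]
All three functions have mean $\mu$.

\emph{Step 1: little of the mass of $G$ lies below $\kappa$.} For fixed $c,t$, the entropy of $F$ over $s$ is $G\ln(1/G)$. On a line of density $p$, at most one cell is partly filled, say to a fraction $p'$. The variable $s_i$ matters only in this cell, and only if it is not the top cell. In that case $p\ge1/M$, and the line contributes
\[
\frac1Mp'\ln\frac1{p'}\le\frac{1-p'}M\le\min\{p,1-p\}\le2p(1-p)
\]
to the expected entropy over $s_i$. Subadditivity of entropy gives $\E[G\ln(1/G)]\le2\mu/\beta$. Therefore
\begin{equation}\label{eq:low}
\E[G\cdot1_{G<\kappa}]\le\frac{2\mu}{\beta\ln(1/\kappa)}=\beta\mu .
\end{equation}

\emph{Step 2: $H$ is nearly constant.} By the triangle inequality, $\iota_i(H)\le2\Inf_i(A)$. These numbers are at most $2\tau$ and sum to at most $2/\beta$. By Lemma~\ref{lem:kkl}, a small enough $\tau$ ensures $\Var H\le\beta\kappa\alpha/2\le\beta\kappa\mu$. Since $\mu\le\beta\kappa$, we get
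\begin{equation}\label{eq:flat}
\E H^2\le2\beta\kappa\mu .
\end{equation}

\emph{Step 3: resampling $t$.} Let $G'=G(c,t')$ for an independent $t'$. Pointwise, $\min(G,G')\le G\cdot1_{G<\kappa}+GG'/\kappa$. As $\E[GG']=\E H^2$, inequalities \eqref{eq:low} and \eqref{eq:flat} give
\[
\tfrac12\E|G-G'|=\mu-\E\min(G,G')\ge(1-3\beta)\mu .
\]
Pass from $t$ to $t'$ one coordinate at a time. This shows that $\E|G-G'|$ is at most the sum over $i$ of the probability that resampling $t_i$ changes $F$. On a line of density $p$, this probability is $0$ if $p\ge1/M$, and $2p(1-Mp)$ otherwise. In the latter case
\[
p(1-Mp)\le\min\Big\{p,\frac1{4M}\Big\}\le\phi(p).
\]
Hence $\frac12\E|G-G'|\le\sum_i\E\,\phi(p_i)$.
\end{proof}

\section{The Partition Lemma}\label{sec:partition}

Fix $r\ge2$ and a partition of $\Omega^m$. The \emph{influence} $I_i$ of coordinate $i$ is the probability that $r$ random points of a random $i$-line do not all lie in the same part. The partition according to the value of a single coordinate has $\sum_iI_i\le1$.

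\begin{lemma}[Partition Lemma]\label{lem:partition}
For all $r\ge2$ and $\eps>0$ there is $\tau>0$, independent of $\Omega$ and $m$, with the following property. If every part has density at most $\tau$ and $I_i\le\tau$ for all $i$, then $\sum_iI_i\ge r-\eps$.
\end{lemma}
\begin{proof}
Take $\beta<1/(2r)$ small, $\alpha$ as in Lemma~\ref{lem:sets}, and $M\ge r/(\alpha\beta)$. Form a set $A$ by including each part independently with probability $\alpha$.

Consider one line. Let $q_C$ be the density of part $C$ on it, and $p$ the density of $A$. Put $d=1-\max_Cq_C$ and $I=1-\sum_Cq_C^r$. Then
\[
I\ge1-\sum_Cq_C^2\ge d .
\]
The product $p(1-p)$ is the sum of $q_Cq_{C'}$ over the pairs with $C$ included and $C'$ excluded. So $p(1-p)\le I$ always holds, and $\E_A[p(1-p)]\le\alpha I$.

Next we bound the mean of $\psi=\min\{p,(1-p)/M\}$. If $d>\beta$, then $\psi\le1/M\le\alpha I/r$. Suppose that $d\le\beta$. The probability that exactly one of the $r$ points misses the largest part shows that
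\[
I\ge rd(1-d)^{r-1}\ge rd(1-r\beta).
\]
If the largest part is included, then $\psi\le d/M\le\alpha\beta d$. Conditioned on its being excluded, $\psi\le p$ has mean at most $\alpha d$. So in both cases
\begin{equation}\label{eq:line}
\E_A\,\phi(p)\le\frac{\alpha I}r\Big(\frac{1+\beta}{1-r\beta}+r\beta\Big).
\end{equation}

Every outcome satisfies $\Inf_i(A)\le I_i\le\tau$. The density $\mu$ of $A$ has mean $\alpha$ and variance at most $\tau$. For small enough $\tau$, therefore, the outcomes with $\mu\in[\alpha/2,2\alpha]$ contribute at least $(1-\beta)\alpha$ to $\E\mu$, and Lemma~\ref{lem:sets} applies to each of them. Averaging \eqref{eq:line} over lines and summing over $i$ gives
\[
(1-3\beta)(1-\beta)\alpha\le\frac\alpha r\Big(\frac{1+\beta}{1-r\beta}+r\beta\Big)\sum_iI_i .
\]
The lemma follows if $\beta$ is small enough.
\end{proof}

\section{Obtaining the Lower Bound}\label{sec:hard}

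Fix $r\ge2$ and a rational $\eps\in(0,1/10)$. We choose constants in the following order.
\begin{itemize}
\item $\tau\in(0,1)$ is given by the Partition Lemma. Put $m=\lceil4r/(\eps\tau)\rceil$ and $d_0=\lceil8/(\eps\tau)\rceil$.
\item $B=r^2/\eps$ and $v=\eps\tau^2/(8m)$. The number $\theta$ is given by Lemma~\ref{lem:kkl} for the parameters $m$, $4B/v$ and $v/2$. Put $K=2^{m+6}B/(\theta v)$.
\item $N$ is so large that $\delta:=\sqrt{2^{m+r}/N}\le\min\{\tau/8,\theta/16\}$.
\item $\eta$ is smaller than both $\eps/(mN)$ and $v/(16K^2)$.
\end{itemize}
Take a game from Lemma~\ref{lem:ug} for $\eta$ and $d_0$, with $g=\ell'$ an arbitrary constant. Note that $R$ and $d$ do not depend on $\ell'$.

\medskip\noindent\textbf{Vertices.}
Let $\Omega=\{0,1\}^N$. Consider triples $(w,z,f)$ with
\[
w=(e_1,\dots,e_N)\in E^N,\qquad z=(z_1,\dots,z_m)\in\Omega^m,\qquad f:[R]^N\to[m].
\]
We view $z$ as a matrix whose rows are the \emph{slots}. The bit $z_{ij}$ \emph{points to} the left endpoint of $e_j$ if it is $0$, and to the right endpoint if it is $1$. An argument of $f$ is thought of as a labeling of the left endpoints of $e_1,\dots,e_N$.

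If column $j$ of $z$ is constant, let $c_j$ be the endpoint to which it points. Otherwise let $c_j=e_j$. Let $\rho:[R]^N\to[R]^N$ apply $\pi_{e_j}$ in each coordinate $j$ whose column is constantly $1$, and leave the other coordinates unchanged. The \emph{record} of the triple is $(c,z,f\circ\rho^{-1})$.

A permutation $\sigma$ of $[m]$ acts on records by moving slot $i$ to position $\sigma(i)$ and composing the last entry with $\sigma$. The vertices of our hypergraph are the orbits of records. We write $[w,z,f]$ for the vertex of a triple. The definition has the following consequence.
\begin{quote}
$(\ast)$ If column $j$ is constantly $0$, then $[w,z,f]$ depends on $e_j$ only through its left endpoint. If it is constantly $1$, then $[w,z,f]$ depends on $(e_j,f)$ only through the right endpoint of $e_j$ and the function $f\circ\pi_j^{-1}$. Here $\pi_j$ applies $\pi_{e_j}$ in coordinate $j$.
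\end{quote}

\noindent\textbf{Hyperedges.}
There are two kinds. Each is described by a distribution and a total weight.
\begin{itemize}
\item \emph{Slot hyperedges}, of total weight $m$. Choose $w$, $f$, a slot $i\in[m]$, and $r$ random points $z^1,\dots,z^r$ of a random $i$-line of $\Omega^m$. The hyperedge is $\{[w,z^1,f],\dots,[w,z^r,f]\}$.
\item \emph{Table edges}, of total weight $\eps R^N$. Choose $w$, $z$, $f$ and $a\in[R]^N$, and obtain $f'$ by resampling $f(a)$. The edge is $\{[w,z,f],[w,z,f']\}$.
\end{itemize}
The \emph{cost} of a partition is the weight of the hyperedges it cuts.

\begin{lemma}\label{lem:yes}
If the game has value at least $1-\eta$, then some partition into parts of size at most $\ell_1=(d+1)^N2^{mN}m^{R^N}$ has cost at most $1+2\eps$.
\end{lemma}
\begin{proof}
Let $\lambda$ be such a labeling, and consider a record $(c,z,h)$. Let $b_j$ be the label of $c_j$ if $c_j$ is a vertex, and the label of its left endpoint if it is an edge. Call slot $h(b)$ \emph{selected}. The tuple of $N$ game vertices to which the selected slot points is determined by the record, and it is the same throughout the orbit. Group the vertices by this tuple. Given the tuple, each $c_j$ has at most $d+1$ possibilities, so every part has size at most $\ell_1$.

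The selected slot of $(w,z,f)$ is $f(a^*)$, where $a^*=\rho^{-1}(b)$ does not depend on $f$. A table edge can be cut only if $a=a^*$, so table edges cost at most $\eps$.

With probability at least $1-N\eta$, all edges of $w$ are satisfied. In that case $a^*$ is the labeling of the left endpoints, whatever $z$ is. A slot hyperedge can then be cut only if $i=f(a^*)$. So slot hyperedges cost at most $m(1/m+N\eta)\le1+\eps$.
\end{proof}

For the converse, fix a partition of cost at most $r$ into parts of size at most $\ell'$. For each pair $(w,f)$, the map $z\mapsto[w,z,f]$ pulls it back to a partition $\mathcal P_{w,f}$ of $\Omega^m$. Let $I_i(w,f)$ be the influences of $\mathcal P_{w,f}$. The slot hyperedges cost exactly
\begin{equation}\label{eq:cost}
\E_{w,f}\sum_iI_i(w,f).
\end{equation}
We verify the two hypotheses of the Partition Lemma for most pairs $(w,f)$.

\begin{lemma}\label{lem:small}
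With probability at least $1-\eps$, every part of $\mathcal P_{w,f}$ has density at most $\tau$.
\end{lemma}
\begin{proof}
Call $(w,f,j)$ \emph{bad} if some part has density at least $\tau/2$ both when column $j$ is conditioned to be constantly $0$ and when it is conditioned to be constantly $1$. Suppose that $\mathcal P_{w,f}$ has a part of density greater than $\tau$. By Lemma~\ref{lem:column} and Markov's inequality, $(w,f,j)$ is bad for all but a fraction $4\delta/\tau\le1/2$ of the indices $j$. So it suffices to show that at most an $\eps/2$ fraction of the triples are bad.

Fix $j$, $f$ and all edges of $w$ other than $e_j$. Let $e_j$ range over one bundle $X$. For a vertex $x$ of $X$, let $\Lambda(x)$ be the set of parts that have density at least $\tau/2$ when column $j$ constantly points to $x$. All edges of $X$ carry the same permutation, so by $(\ast)$ this set does not depend on which edge of $X$ at $x$ is used. Clearly $|\Lambda(x)|\le2/\tau$.

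A part in $\Lambda(x)$ contains a vertex with $c_j=x$. Hence each part belongs to $\Lambda(x)$ for at most $\ell'$ vertices $x$, and these vertices induce a forest in $X$. A bad edge lies in one of these forests. The number of bad edges is therefore at most $\sum_x|\Lambda(x)|\le2|V(X)|/\tau$. This is a fraction at most $4/(\tau d_0)\le\eps/2$ of the edges of $X$.
\end{proof}

\begin{lemma}\label{lem:decode}
If the game has value at most $\eta$, then $\max_iI_i(w,f)\le\tau$ with probability at least $1-\eps$.
\end{lemma}
\begin{proof}
Suppose not. We construct a labeling in three steps.

\emph{Step 1: $I_1$ depends on $f$.} Since vertices are orbits, $I_{\sigma(i)}(w,\sigma\circ f)=I_i(w,f)$ for every permutation $\sigma$. So for fixed $w$, all the functions $I_i(w,\cdot)$ have the same distribution. Call $w$ \emph{cheap} if $\E_f\sum_iI_i(w,f)\le2r/\eps$. By \eqref{eq:cost}, all but an $\eps/2$ fraction of the tuples $w$ are cheap. Hence with probability at least $\eps/(2m)$, the tuple $w$ is cheap and $I_1(w,f)>\tau$. For cheap $w$ we have $\E_fI_1(w,f)\le2r/(\eps m)\le\tau/2$. It follows that
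\[
\E_w\Var_fI_1(w,f)\ge v .
\]

\emph{Step 2: an influential label.} View $I_1(w,\cdot)$ as a function on a product of copies of $[m]$, indexed by $a\in[R]^N$. A union bound over the $r$ points of a hyperedge shows that $|I_1(w,f)-I_1(w,f')|$ is at most $r$ times the probability over $z$ that $[w,z,f]$ and $[w,z,f']$ lie in different parts. The table edges cost at most $r$, so
\begin{equation}\label{eq:total}
\E_w\sum_a\iota_a(I_1(w,\cdot))\le r\cdot\frac r\eps=B .
\end{equation}
The variance is at least $v/2$ for at least a $v/2$ fraction of the $w$. The sum in \eqref{eq:total} exceeds $4B/v$ for at most a $v/4$ fraction. By Lemma~\ref{lem:kkl}, for at least a $v/4$ fraction of the $w$ there is a label $a(w)$ with $\iota_{a(w)}(I_1(w,\cdot))\ge\theta$.

\emph{Step 3: both endpoints see this label.} The quantity $I_1(w,f)$ is a probability over a binary matrix with $m+r-1$ rows. Let $J_{j,b}(w,f)$ be the same probability, conditioned on column $j$ being constantly $b$. Define
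\[
\Lambda_{j,b}(w)=\{a:\iota_a(J_{j,b}(w,\cdot))\ge\theta/2\}.
\]
By Lemma~\ref{lem:column}, $\E_j\E_f|J_{j,b}-I_1|\le\delta$ for every $w$ and $b$. So for all but a fraction $8\delta/\theta\le1/2$ of the indices $j$, we have $\E_f|J_{j,b}-I_1|\le\theta/4$ for both values of $b$. For such $j$, the influences $\iota_a$ of $J_{j,b}$ and $I_1$ differ by at most $\theta/2$. Thus for at least a $v/8$ fraction of the pairs $(w,j)$, the lists $\Lambda_{j,0}(w)$ and $\Lambda_{j,1}(w)$ both contain $a(w)$.

Under the conditioning, each of the $r$ points is uniform on a $2^{-m}$ fraction of $\Omega^m$. So \eqref{eq:total} holds for $J_{j,b}$ with $2^mB$ in place of $B$. Each list therefore has expected size at most $2^{m+1}B/\theta$, and it has size greater than $K$ with probability at most $v/32$. Consequently, for at least a $v/16$ fraction of the pairs $(w,j)$, the two lists intersect and have size at most $K$. Fix $j$ and the edges other than $e_j$ so that this holds for at least a $v/16$ fraction of the edges $e_j$.

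By $(\ast)$, the set $\{a_j:a\in\Lambda_{j,0}(w)\}$ depends only on the left endpoint of $e_j$. Likewise, the set $\{\pi_{e_j}(a_j):a\in\Lambda_{j,1}(w)\}$ depends only on the right endpoint. Label every game vertex by a random element of its set, or arbitrarily if the set is empty. In expectation this satisfies at least a fraction $v/(16K^2)>\eta$ of the edges, a contradiction.
\end{proof}

\begin{lemma}\label{lem:hyper}
Assume the UGC. For all $r\ge2$ and $\eps'>0$ there are $\ell_1,D$ and $c_1>0$ such that the following is NP-hard for every $\ell'$. Given an unweighted $n$-vertex hypergraph with maximum degree at most $D$ and hyperedges of size at most $r$, and an integer $k\ge c_1n$, distinguish between these cases:
\begin{itemize}
\item some partition into parts of size at most $\ell_1$ cuts at most $k$ hyperedges;
\item every partition into parts of size at most $\ell'$ cuts more than $(r-\eps')k$ hyperedges.
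\end{itemize}
\end{lemma}
\begin{proof}
Suppose that the game has value at most $\eta$, and take a partition into parts of size at most $\ell'$. Either its cost exceeds $r$, or Lemmas~\ref{lem:small} and~\ref{lem:decode} apply. In the second case the Partition Lemma applies to at least a $1-2\eps$ fraction of the pairs $(w,f)$. By \eqref{eq:cost}, the cost is at least $(1-2\eps)(r-\eps)$ in both cases. Lemma~\ref{lem:yes} gives cost at most $1+2\eps$ when the value is at least $1-\eta$.

To remove the weights, list every outcome of the two random experiments. There are polynomially many. The weights of the two kinds of outcome have ratio $\eps2^{N(r-1)}/m$, a rational constant. Repeating each outcome a constant number of times gives an unweighted hypergraph, in which weight $1$ corresponds to some number $T$ of hyperedges.

A vertex arises from at most $m!\,d^N$ triples, so the degrees are bounded independently of $\ell'$. Every vertex lies in a hyperedge, possibly of size one, so $T(m+\eps R^N)\ge n/r$. Put $k=\lfloor(1+2\eps)T\rfloor$ and take $\eps$ small enough.
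\end{proof}

\begin{theorem}\label{thm:hard}
Assume the UGC. For all $\Delta\ge3$ and $\eps>0$ there is $\ell_0$ such that the following tasks are NP-hard for all constants $\ell'\ge\ell\ge\ell_0$.
\begin{enumerate}
\item[(i)] Approximating $\ell$-\textsf{COC} within $\Delta-\eps$ on graphs of maximum degree $\Delta$, even if the output may leave components of size $\ell'$.
\item[(ii)] Approximating $\ell$-\textsc{Edge Separator} within $2-\eps$ on subcubic graphs, with the same relaxation.
\end{enumerate}
The same two bounds hold for vertex and edge deletion to any fixed proper minor-closed class $\HH$ that contains all graphs whose components have at most $\ell_0$ vertices.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:hyper} with $\eps'=\eps/2$, and with $r=\Delta$ for (i) and $r=2$ for (ii).

Replace each hypergraph vertex by the following gadget. Take a $D\times D$ grid and split each grid vertex into two adjacent vertices. One inherits the upward and leftward edges, and the other the downward and rightward edges. The gadget is subcubic. It has $D$ disjoint horizontal paths and $D$ disjoint vertical paths, and every horizontal path meets every vertical path. The top ends of the vertical paths are the \emph{ports}; they have degree at most two. Give each incident hyperedge its own port.

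For (i), add a vertex for each hyperedge and join it to its ports. For (ii), join the two ports of each hyperedge of size two by an edge. Call the resulting graph $G$. It satisfies the degree bound.

In the first case of Lemma~\ref{lem:hyper}, delete the vertices or edges that represent cut hyperedges. This leaves components of size at most $\ell_0=\ell_1(2D^2+D)$.

Conversely, let $S$ be a set of vertices or edges whose deletion leaves components of size at most $\ell'$. Discard a hyperedge if its representative is in $S$, if one of its vertical paths is hit by $S$, or if one of its gadgets contains at least $D$ elements of $S$. At most $|S|$ hyperedges are discarded. A gadget with fewer than $D$ elements of $S$ has an intact horizontal path, which connects all its intact vertical paths. So gadgets linked by remaining hyperedges meet a common component of $G-S$. The components of the remaining hypergraph thus have size at most $\ell'$. In the second case of Lemma~\ref{lem:hyper}, this gives $|S|>(r-\eps/2)k$.

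For the last statement, note that $k\ge c\,|V(G)|$ for a constant $c>0$ independent of $\ell'$. Applying the separator theorem of~\cite{AST} recursively, as in~\cite{LT}, gives a constant $\ell'$ with the following property: every $n$-vertex graph in $\HH$ can be broken into components of size at most $\ell'$ by deleting at most $c\eps n/6$ vertices. In a subcubic graph, at most $c\eps n/2$ edges suffice. Run the reduction with this $\ell'$. In the first case, $k$ deletions give a graph in $\HH$. In the second case, more than $(r-\eps)k$ deletions are needed.
\end{proof}

\section{Matching Algorithms}\label{sec:alg}

Let $G$ have nonnegative vertex weights $w_v$, and let some vertices be marked undeletable. Let $\mathcal C$ be a family of connected vertex sets, called \emph{clusters}. We use the linear program
\[
\begin{array}{lll}
\text{minimize}&\sum_vw_vx_v\\[2pt]
\text{subject to}&x_v+\sum_{C\ni v}y_C=1&\text{for every vertex }v,\\[2pt]
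&\sum_{C:\,u\in C,\,v\notin C}\,y_C\le x_v&\text{for every ordered pair }(u,v)\text{ of adjacent vertices},\\[2pt]
&x_v=0&\text{for every undeletable vertex }v,
\end{array}
\]
with $x,y\ge0$. If $S$ consists of deletable vertices and every component of $G-S$ is a cluster, then $S$ gives a feasible solution of value $w(S)$.

\begin{lemma}\label{lem:round}
Suppose that every deletable vertex has degree at most $\Delta$, where $\Delta\geq1$. From a feasible solution $(x,y)$, one can compute in polynomial time a set $S$ of deletable vertices such that $w(S)\le\Delta\sum_vw_vx_v$ and every component of $G-S$ is contained in a cluster.
\end{lemma}
\begin{proof}
Let $b_v=\sum_{C:\,v\in N(C)}y_C$. The constraints give $b_v\le\Delta x_v$, and $b_v=0$ for undeletable $v$. Hence $b_v(1-\Delta x_v)\le\Delta x_v(1-x_v)$, that is,
\[
b_v\le\Delta x_v(1-x_v+b_v).
\]
Maintain a set $U$ of undecided vertices, initially $V(G)$. Multiplying by $w_v$ and summing over $U$ gives
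\[
\sum_Cy_C\,w(N(C)\cap U)\le\Delta\sum_Cy_C\sum_{v\in N[C]\cap U}w_vx_v .
\]
Suppose that $N[C]$ meets $U$ for some cluster with $y_C>0$. Then one such cluster satisfies $w(N(C)\cap U)\le\Delta\sum_{v\in N[C]\cap U}w_vx_v$. Keep the vertices of $C\cap U$, delete those of $N(C)\cap U$, and remove both sets from $U$. Repeat. When no such cluster is left, every $v\in U$ has $x_v=1$, and we delete these vertices.

Each vertex is charged once, which proves the weight bound. Undeletable vertices are never deleted. When a vertex is kept, all its undecided neighbors are decided in the same round. So adjacent kept vertices were kept by the same cluster.
\end{proof}

For classes of bounded treewidth, the following standard splitting argument (compare~\cite{FLMS,GLLMW}) shows that polynomially many clusters suffice.

\begin{lemma}\label{lem:split}
Let $H$ have treewidth at most $t$, let $Z\subseteq V(H)$, and let $s\ge1$. There is a set $S'$ of at most $2(t+1)|Z|/s$ vertices such that every component of $H-S'$ has at most $s$ vertices in $Z$ and at most $2(t+1)$ neighbors in $S'$.
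\end{lemma}
\begin{proof}
Root a tree decomposition of width at most $t$, and place each vertex of $Z$ at its topmost bag. Process the nodes bottom-up. If the subtree of the current node holds more than $s$ unclaimed vertices of $Z$, mark the node and claim them. At most $|Z|/s$ nodes are marked. Close the marked set under lowest common ancestors, which at most doubles it. Each component of the tree minus the marked nodes now holds at most $s$ vertices of $Z$ and is adjacent to at most two marked nodes. Let $S'$ be the union of the marked bags.
\end{proof}

\begin{theorem}\label{thm:alg}
Fix $\Delta\ge3$. The following hold on graphs of maximum degree $\Delta$.
\begin{enumerate}
\item[(i)] For every constant $\ell$, vertex-weighted $\ell$-\textsf{COC} has a polynomial-time $\Delta$-approximation.
\item[(ii)] Let $\HH$ be a minor-closed class of bounded treewidth that is closed under disjoint union, and let $\eps>0$. Vertex deletion to $\HH$ has a polynomial-time $(\Delta+\eps)$-approximation, and edge deletion to $\HH$ has a polynomial-time $(2+\eps)$-approximation.
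\end{enumerate}
\end{theorem}
\begin{proof}
For (i), apply Lemma~\ref{lem:round} with all connected sets of size at most $\ell$ as clusters.

For (ii), let $t$ bound the treewidth in $\HH$. Let $s$ be a large constant and put $q=\Delta(s+2t+2)$. Membership in $\HH$ can be tested in polynomial time~\cite{RS}.

For vertex deletion, the clusters are the connected sets $C$ with $|N(C)|\le q$ and $G[C]\in\HH$. Each is a component of $G-N(C)$, so there are $n^{O(q)}$ of them. Let $S$ be an optimal solution, and apply Lemma~\ref{lem:split} to $G-S$ with $Z=N(S)$. Every component of $G-(S\cup S')$ is a cluster, and $|S'|\le2(t+1)\Delta|S|/s$. For large $s$ the linear program therefore has value at most $(1+\eps/\Delta)|S|$. By the closure properties of $\HH$, the set returned by Lemma~\ref{lem:round} is a solution.

For edge deletion, subdivide every edge and make only the subdivision vertices deletable. They have degree $2$. A cluster is a component that remains after deleting at most $q$ subdivision vertices, provided that the corresponding subgraph of $G$ is in $\HH$. Let $S$ be an optimal edge set, and apply Lemma~\ref{lem:split} to $G-S$ with $Z$ the set of endpoints of $S$. Add to $S$ all edges incident with $S'$, which are at most $4(t+1)\Delta|S|/s$ in number. Every remaining component is then incident with at most $q$ deleted edges, so it gives a cluster. For large $s$, Lemma~\ref{lem:round} yields ratio $2+\eps$.
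\end{proof}

The graphs of treewidth, pathwidth or treedepth at most $t$, and the graphs without a path on $t$ vertices, all form classes as in Theorem~\ref{thm:alg}(ii). For $t>\ell_0$ they also satisfy the hypothesis of Theorem~\ref{thm:hard}. So under the UGC, and unless $\mathrm P=\mathrm{NP}$, the best ratio for each of these problems on graphs of maximum degree $\Delta$ tends, as $t$ grows, to $\Delta$ for vertex deletion and to $2$ for edge deletion.

\end{document}
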